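\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ad}{ad}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\kk}{\Bbbk}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\surj}{\twoheadrightarrow}

\begin{document}

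\title{Nilpotent covers, pencils, and Chen ranks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the first integral homology of every nilpotent cover of a smooth
quasi-projective variety or a compact K\"ahler manifold, up to an error bounded
in terms of the manifold and the nilpotency class. It is the direct sum of the
homology groups of the induced covers of the orbifold curves over which the
manifold fibers. As an application, we extend the structure theorem for rank one
cohomology jump loci to irreducible local systems with nilpotent monodromy.
We also prove a Chen ranks formula for all quasi-projective groups, with no
formality hypothesis, and with any term of the lower central series in place
of the commutator subgroup. The method applies as well to the pure welded
braid groups.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

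\section{Introduction}
\label{sect:intro}

\subsection{Background}
Let $G$ be a finitely generated group, with lower central series
$\gamma_1G=G$, $\gamma_{k+1}G=[G,\gamma_kG]$. The Chen ranks $\theta_k(G)$,
introduced in \cite{Chen}, are the ranks of the lower central series quotients
of $G/G''$. Massey \cite{Massey} showed how to read them off the Alexander
invariant $G'/G''$, which is the first homology of the maximal abelian cover.
Suciu \cite{Su01} conjectured that the group of a hyperplane arrangement satisfies
\begin{equation}
\label{eq:crf}
\theta_k(G)=\sum_{m\ge 2}h_m\,\theta_k(F_m)\qquad\text{for } k\gg0,
\end{equation}
where $F_m$ is the free group of rank $m$, and $h_m$ counts the $m$-dimensional
components of the first resonance variety of $G$.

Cohen and Schenck \cite{CS} proved \eqref{eq:crf} for $1$-formal groups with
suitably well-behaved resonance. Aprodu, Farkas, Raicu, and Suciu developed
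this approach in \cite{AFRS24,AFRS25}, where they made it effective and pointed
out a gap in its application to arrangements. They recently settled the
conjecture for all arrangements in \cite{AFRS26}.

Suciu and Wang \cite{SW} examined how far \eqref{eq:crf} reaches beyond
$1$-formal groups, taking the pure virtual braid groups as a test case. They
found that it holds for some non-formal groups and fails for others. The search
for a formula valid without formality is taken up again in \cite{Su26}.

The proofs of \eqref{eq:crf} just mentioned pass from the group to its
cohomology ring, which requires formality. They then use commutative algebra,
which confines them to abelian covers. In this paper we remove both restrictions
for the fundamental groups of algebraic and K\"ahler manifolds, and we work over
the integers.

\subsection{Pencils and nilpotent covers}
Throughout, $X$ is a connected, smooth, complex quasi-projective variety or a
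compact, connected K\"ahler manifold. A \emph{pencil} on $X$ is a surjective
morphism onto a smooth curve, with connected general fiber, whose orbifold base
is hyperbolic (see \S\ref{subsec:geom}). There are finitely many pencils
$X\to C_i$, $1\le i\le r$, and each induces an epimorphism
$f_i\colon\pi_1(X)\surj\Gamma_i$ onto an orbifold fundamental group.
Our main result is the following.

\begin{theorem}
\label{thm:main}
Let $G=\pi_1(X)$ and $c\ge2$. There is a constant $d=d(X,c)$ such that, for
every subgroup $U\le G$ containing $\gamma_cG$, the kernel and the cokernel of
\[
H_1(U;\Z)\longrightarrow\bigoplus_{i=1}^rH_1(f_i(U);\Z)
\]
can each be generated by $d$ elements.
\end{theorem}

The subgroup $U$ may have finite or infinite index, and need not be normal.
The groups $f_i(U)$ are Fuchsian, so the target is explicit. For finite covers
we obtain, over every field $\kk$,
\begin{equation}
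\label{eq:betti}
\Bigl|\,b_1(U;\kk)-\sum_{i=1}^rb_1(f_i(U);\kk)\Bigr|\le 2d.
\end{equation}
For infinite covers, the method also yields a finiteness criterion.

\begin{theorem}
\label{thm:fg}
Let $N$ be a normal subgroup of $G=\pi_1(X)$ with $G/N$ nilpotent.
The following are equivalent.
\begin{enumerate}
\item $N$ is finitely generated.
\item $H_1(N;\Z)$ is finitely generated.
\item $f_i(N)$ has finite index in $\Gamma_i$, for every $i$.
\end{enumerate}
\end{theorem}

For $G/N$ abelian, Theorem \ref{thm:fg} follows from the work of Delzant
\cite{De} and Rogov \cite{Ro}. These authors also prove that a finite cover of
$X$ carries a pencil as soon as $G$ has a solvable quotient which is not
virtually nilpotent. For the quotients $G/[\gamma_cG,\gamma_cG]$,
Theorem \ref{thm:main} shows that no finite cover is needed, and that the
pencils account for all of the homology except a finitely generated part.

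\subsection{Local systems}
By work of Green and Lazarsfeld \cite{GL}, Beauville \cite{Be}, and Arapura
\cite{Ar}, completed in \cite{ACM}, all but finitely many complex rank one local
systems on $X$ with $H^1\ne0$ come from pencils. Here is the nilpotent analogue.

\begin{theorem}
\label{thm:local}
Fix $c\ge 2$ and a field $\kk$. With finitely many exceptions, every
irreducible, finite-dimensional $\kk$-representation $\rho$ of $G/\gamma_cG$
factors through at most one $f_i$, and
\[
H^1(X;\rho)\cong
\begin{cases}
H^1(\Gamma_i;\rho)&\text{if $\rho$ factors through $f_i$},\\
0&\text{if $\rho$ factors through no $f_i$}.
\end{cases}
\]
\end{theorem}

No bound is imposed on the dimension of $\rho$: one finite exceptional set
serves for all dimensions.

\subsection{Chen ranks}
For $c\ge2$, put
\[
\theta^c_k(G)=\dim_\Q\,\gr_k\bigl(G/[\gamma_cG,\gamma_cG]\bigr)\otimes\Q .
\]
Then $\theta^2_k=\theta_k$, while $\theta^c_k(G)$ equals the lower central series
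rank $\phi_k(G)$ for $k<2c$. These numbers thus interpolate between the Chen
ranks and the LCS ranks.

Let $h_m$ be the number of pencils on $X$ whose base is a non-compact curve
with $b_1=m$. Let $\bar h_g$ be the number of pencils whose base is a compact
curve of genus $g$, and let $\Pi_g$ be the fundamental group of such a curve.

\begin{theorem}
\label{thm:chen}
For every $c\ge2$ and all sufficiently large $k$,
\[
\theta^c_k(\pi_1(X))=\sum_{m\ge2}h_m\,\theta^c_k(F_m)+
\sum_{g\ge2}\bar h_g\,\theta^c_k(\Pi_g).
\]
\end{theorem}

The terms on the right are computed in Proposition \ref{prop:curves}. By
\cite{Ar}, the pencils counted here correspond to the positive-dimensional
components through $1$ of the first characteristic variety. For $1$-formal $X$
they correspond to the components of the resonance variety, by \cite{DPS}.
Thus the case $c=2$ contains Suciu's conjecture, though without the effective
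range given in \cite{AFRS25,AFRS26}, and it extends the conjecture to non-formal
varieties. For $c\ge3$ the formula appears to be new even for the pure braid
group $P_4$.

In \S\ref{sect:examples} we make these results explicit for the classical,
elliptic, and welded pure braid groups. We also give a negative answer to
Question 8.8 of \cite{SW}, on the Chen ranks of graded-formal groups.

\subsection{The method}
Following Delzant \cite{De}, we control solvable quotients by means of the
Bieri--Neumann--Strebel invariant. Its description in terms of pencils
\cite{De,Ro,Liu} is our only deep geometric input.

Take $U=\gamma_cG$, and let $M$ be the kernel in Theorem \ref{thm:main}. We show
that $M$ is finitely generated over the half-space defined by each real character
of $G$. For a character which comes from no pencil, this is inherited from
$H_1(U)$. For a character which comes from a pencil, it holds because the
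fundamental group of the fiber is finitely generated. It remains to see that real
characters detect finite generation over a nilpotent group, although they vanish
on its commutator subgroup. This follows from the quadratic distortion of
commutators.

\section{Sigma-invariants and nilpotent quotients}
\label{sect:bns}

In this section we extend the Bieri--Neumann--Strebel criterion from abelian to
nilpotent quotients. Applying that criterion to successive terms of the lower
central series is an idea used in \cite{CEP}. A criterion for nilpotent quotients
in terms of partial orders is given in \cite{Kl}.

\subsection{The BNS invariant}
A \emph{character} of a group $G$ is a homomorphism $\chi\colon G\to\R$.
We write $G_\chi=\{g\in G\mid\chi(g)\ge0\}$. Suppose $G$ has a finite, symmetric
generating set $S$, and form the Cayley graph with edges joining $g$ to $gs$,
for $s\in S$. Then $\Sigma^1(G)$ is the set of non-zero characters $\chi$ such
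that $G_\chi$ spans a connected subgraph. This set does not depend on $S$.

\begin{theorem}[\cite{BNS}]
\label{thm:bns}
Let $G$ be finitely generated, and let $G'\le N\le G$. Then $N$ is finitely
generated if and only if every non-zero character vanishing on $N$ belongs to
$\Sigma^1(G)$.
\end{theorem}

\subsection{Distorted characters}
We denote by $|g|$ the word length in a finitely generated group $G$.

\begin{lemma}
\label{lem:distort}
Let $H$ be a finitely generated normal subgroup of a finitely generated group
$G$. Let $\psi$ be a character of $H$ which is invariant under conjugation by
$G$. If $\psi(h)/|h|$ is unbounded on $H\setminus\{1\}$, then $\psi\in\Sigma^1(H)$.
\end{lemma}

\begin{proof}
Fix a finite, symmetric generating set $S$ for $H$. For a word $w$ in $S$, let
$\delta(w)\ge0$ be the maximum of $-\psi$ over the prefixes of $w$, the empty one
included. We must represent each $h\in H_\psi$ by a word with $\delta=0$.

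For each generator $x^{\pm1}$ of $G$ and each $s\in S$, choose a word in $S$ for
$x^{\pm1}sx^{\mp1}$. Let $C$ be the largest value of $\delta$ on these words.
Since $\psi$ is invariant, substituting them for the letters of a word raises
$\delta$ by at most $C$. Hence, if $w$ represents $h$ and $g\in G$, then
$g^{-1}hg$ is represented by a word $w'$ with $\delta(w')\le\delta(w)+C|g|$.

By hypothesis, there is $t\in H$ with $\psi(t)\ge C|t|+1$. Fix a word $u$ for
$t$, and put $D=\delta(u)$. Let $w$ represent $h\in H_\psi$, and let $w'$ be the
word for $t^{-1}ht$ obtained as above. Then $uw'u^{-1}$ represents $h$.
The values of $\psi$ on its prefixes are at least $-D$ along $u$, at least
$\psi(t)-\delta(w)-C|t|$ along $w'$, and at least $\psi(h)-D$ along $u^{-1}$.
Therefore
\[
\delta(uw'u^{-1})\le\max\{D,\ \delta(w)-1\}.
\]
Iterating, every element of $H_\psi$ is represented by a word with $\delta\le D$.

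Finally, choose $s\in S$ with $\psi(s)>0$, and $k$ with $k\psi(s)\ge D$. Given
$h\in H_\psi$, represent $s^{-k}hs^k$ by a word $w$ with $\delta(w)\le D$.
Then $s^kws^{-k}$ represents $h$, and has $\delta=0$.
\end{proof}

\begin{prop}
\label{prop:nilbns}
Let $G$ be finitely generated, and let $N$ be a normal subgroup with $G/N$
nilpotent. If every non-zero character of $G$ vanishing on $N$ belongs to
$\Sigma^1(G)$, then $N$ is finitely generated.
\end{prop}

\begin{proof}
Put $N_j=N\gamma_jG$, so that $N_j=N$ for large $j$. The group $N_2$ is finitely
generated by Theorem \ref{thm:bns}. Assume $N_j$ is finitely generated for some
$j\ge2$, and let $\psi$ be a non-zero character of $N_j$ vanishing on $N_{j+1}$.
As $N_j/N_{j+1}$ is central in $G/N_{j+1}$, the character $\psi$ is $G$-invariant.

There are $x\in G$ and $y\in\gamma_{j-1}G$ with $\psi([x,y])\ne0$. The commutator
pairing with values in $\gamma_jG/\gamma_{j+1}G$ is bilinear, so
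$\psi([x^k,y^k])=k^2\psi([x,y])$. On the other hand, $|[x^k,y^k]|=O(k)$.
Lemma \ref{lem:distort} gives $\psi\in\Sigma^1(N_j)$. By Theorem \ref{thm:bns},
applied to $N_j$, the group $N_{j+1}$ is finitely generated.
\end{proof}

\section{Modules over nilpotent groups}
\label{sect:modules}

In this section, $Q$ is a finitely generated nilpotent group, and modules are
left modules. All subgroups of $Q$ are finitely presented, and their integral
group rings are Noetherian \cite{Hall}.

\subsection{Finiteness along a character}
Let $\chi$ be a non-zero character of $Q$. We call a $\Z Q$-module
\emph{$\chi$-finite} if it is finitely generated over the monoid ring
$\Z Q_\chi$. This notion is due to Bieri and Strebel \cite{BS}. It clearly passes
to quotients and to finite direct sums. The next lemma shows that it also passes
to submodules, although $\Z Q_\chi$ need not be Noetherian.

\begin{lemma}
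\label{lem:cone}
For a $\Z Q$-module $A$, the following are equivalent.
\begin{enumerate}
\item\label{c1} $A$ is $\chi$-finite.
\item\label{c2} There are a finite generating set $\cF$ of $A$ and a finite set
$T\subset Q$, on which $\chi$ is positive, such that $\cF$ lies in the $\Z$-span
of $T\cF$.
\item\label{c3} $A$ is a Noetherian $\Z P$-module, for some submonoid
$P\subset Q_\chi$.
\end{enumerate}
In particular, submodules of $\chi$-finite modules are $\chi$-finite.
\end{lemma}

\begin{proof}
\eqref{c1}$\Rightarrow$\eqref{c2}. Let $\cF$ generate $A$ over $\Z Q_\chi$, and
choose $t$ with $\chi(t)>0$. For each $a\in\cF$, express $t^{-1}a$ in terms of
$\cF$ over $\Z Q_\chi$, and multiply by $t$.

\eqref{c2}$\Rightarrow$\eqref{c3}. The characters which are positive on $T$ form
an open cone containing $\chi$. In this cone, choose a basis
$\chi_1,\dots,\chi_n$ of $\Hom(Q,\R)$, consisting of integer-valued characters,
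such that $\chi$ is a non-negative combination of the $\chi_j$. Put
$\nu=(\chi_1,\dots,\chi_n)\colon Q\to\Z^n$ and $Q^+=\nu^{-1}(\Z_{\ge0}^n)$.
Then $Q^+\subset Q_\chi$.

For every $k\ge1$, the set $\cF$ lies in the span of $T^k\cF$. Each $\chi_j$ is
at least $k$ on $T^k$. So, given $q\in Q$, we have $qT^k\subset Q^+$ for large
$k$. It follows that $\cF$ generates $A$ over $\Z Q^+$.

Choose $m\ge1$ with $m\Z^n\subset\nu(Q)$, and $t_j\in Q$ with $\nu(t_j)=me_j$.
Let
\[
P_j=\nu^{-1}(m\Z_{\ge0}^j\times\{0\}),\qquad 0\le j\le n.
\]
Then $P_0$ is a subgroup of $Q$. Moreover, $\Z P_j$ is the skew polynomial ring
over $\Z P_{j-1}$ in the variable $t_j$, twisted by conjugation. By the Hilbert
basis theorem, $\Z P_n$ is Noetherian. Since $Q^+$ is a finite union of sets of
the form $P_nq$, the module $A$ is finitely generated over $\Z P_n$.

The implication \eqref{c3}$\Rightarrow$\eqref{c1} is immediate, and condition
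\eqref{c3} is inherited by submodules.
\end{proof}

\subsection{Alexander invariants of nilpotent covers}
Let $G$ be a finitely generated group, and let $Q=G/N$. Since $Q$ is finitely
presented, $H_1(N)=N/N'$ is a finitely generated $\Z Q$-module under conjugation.
We view characters of $Q$ as characters of $G$.

\begin{lemma}
\label{lem:sigma}
If a character $\chi$ of $Q$ belongs to $\Sigma^1(G)$, then $H_1(N)$ is
$\chi$-finite.
\end{lemma}

\begin{proof}
Let $A=\Z Q\otimes_{\Z G}I(G)$, where $I(G)$ is the augmentation ideal, and write
$dg=1\otimes(g-1)$. Then $d(gh)=dg+g\,dh$, and $A$ is generated by the elements
$ds$ with $s\in S$. Crowell's exact sequence reads
\[
0\longrightarrow H_1(N)\longrightarrow A\xrightarrow{\ \partial\ }\Z Q,
\qquad\partial(dg)=g-1 .
\]
Choose $t\in G$ with $\chi(t)>0$. Its image in $Q$ has infinite order, so
$\partial$ is injective on $\Z Q\,dt$. Hence $H_1(N)$ embeds in
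$\bar A=A/\Z Q\,dt$. By Lemma \ref{lem:cone}, it suffices to show that $\bar A$
is $\chi$-finite.

Let $s\in S$, and choose $k\ge1$ with $\chi(st^k)\ge\chi(t)$. The set $tG_\chi$
spans a connected subgraph of the Cayley graph. Thus there is a path
$t=g_0,g_1,\dots,g_l=st^k$ with $g_{j+1}=g_js_j$, $s_j\in S$, and
$\chi(g_j)\ge\chi(t)>0$. In $\bar A$ we have $d(st^k)=ds$ and $dt=0$, whence
\[
ds=dg_l-dg_0=\sum_{j=0}^{l-1}g_j\,ds_j .
\]
This is condition \eqref{c2} of Lemma \ref{lem:cone}.
\end{proof}

\subsection{A finiteness criterion}
The next result is due to Bieri and Strebel \cite{BS} when $Q$ is abelian. In
general it is akin to Bernstein's inequality, whose analogue for nilpotent group
rings is studied in \cite{BG}.

\begin{prop}
\label{prop:finite}
Let $A$ be a finitely generated $\Z Q$-module which is $\chi$-finite for every
non-zero character $\chi$ of $Q$. Then $A$ is a finitely generated abelian group.
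\end{prop}

\begin{proof}
The group $E=A\rtimes Q$ is finitely generated. By Proposition
\ref{prop:nilbns}, it is enough to show that each non-zero character $\chi$ of
$Q$ lies in $\Sigma^1(E)$. Generate $E$ by a finite generating set of $Q$,
together with a finite set $\cF$ generating $A$ over $\Z Q_\chi$.

Since $Q'$ is finitely generated, $\chi\in\Sigma^1(Q)$ by Theorem \ref{thm:bns}.
So every $q\in Q_\chi$ is represented by a word whose prefixes lie in $Q_\chi$.
Every element of $E_\chi$ has the form
\[
(q_1a_1^{\pm1}q_1^{-1})\cdots(q_la_l^{\pm1}q_l^{-1})\,q,
\]
with $a_j\in\cF$ and $q_j,q\in Q_\chi$. Inserting the words just described, we
obtain a word whose prefixes lie in $E_\chi$.
\end{proof}

\subsection{A vanishing theorem}
We will use the following special case of the results of Robinson.

\begin{theorem}[\cite{Rob}]
\label{thm:robinson}
Let $D$ be a finite-dimensional representation of $Q$ over a field. If
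$H^0(Q;D)=0$ or $H_0(Q;D)=0$, then $H^j(Q;D)=0$ for all $j\ge0$.
\end{theorem}

\section{Pencils}
\label{sect:pencils}

We now isolate the properties of pencils that enter the proofs.

\subsection{Pencil systems}
\begin{definition}
A \emph{pencil system} for a finitely generated group $G$ is a finite, possibly
empty, family of epimorphisms $f_i\colon G\surj\Gamma_i$, $1\le i\le r$, whose
kernels $K_i$ satisfy the following conditions.
\begin{enumerate}
\item[(P1)] Each $K_i$ is finitely generated.
\item[(P2)] No non-zero character of $G$ vanishes on both $K_i$ and $K_j$, for
$i\ne j$.
\item[(P3)] Each non-zero character of $G$ outside $\Sigma^1(G)$ vanishes on
some $K_i$.
\end{enumerate}
\end{definition}

\subsection{Quasi-projective and K\"ahler manifolds}
\label{subsec:geom}
Let $f\colon X\to C$ be a surjective morphism onto a smooth curve, with connected
general fiber $F$. Morphisms are algebraic in the quasi-projective case, and
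holomorphic in the K\"ahler case. For $p\in C$, let $m_p$ be the greatest common
divisor of the multiplicities of the components of the fiber over $p$. Remove
from $C$ the points with $m_p>1$, and let $\Gamma_f$ be the fundamental group of
the remaining curve, modulo the $m_p$-th powers of the meridians. There is an
exact sequence
\begin{equation}
\label{eq:fiber}
\pi_1(F)\longrightarrow\pi_1(X)\longrightarrow\Gamma_f\longrightarrow1,
\end{equation}
see for instance \cite{ACM,Py}.

We call $f$ a \emph{pencil} if $\chi(C)-\sum_p(1-1/m_p)<0$, and we identify two
pencils when they have the same kernel on $\pi_1(X)$. There are only finitely
many pencils; see \cite[Proposition 2.8]{CoSi} and \cite[\S2.3]{Py}.

For a pencil, $\Gamma_f$ is a lattice in $\mathrm{PSL}_2(\R)$. We need two
classical facts about such groups. A finitely generated normal subgroup is either
trivial or of finite index. A subgroup of infinite index is a free product of
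cyclic groups.

The next theorem was proved by Delzant for compact K\"ahler manifolds, and by
Rogov for quasi-projective varieties. It is also proved in
\cite[Theorem 5.3]{Liu}.

\begin{theorem}[\cite{De}, {\cite[Theorem A]{Ro}}]
\label{thm:delzant}
A non-zero character of $\pi_1(X)$ lies outside $\Sigma^1(\pi_1(X))$ if and only
if it factors through $\Gamma_f$, for some pencil $f$.
\end{theorem}

\begin{prop}
\label{prop:system}
The pencils on $X$ form a pencil system for $G=\pi_1(X)$.
\end{prop}

\begin{proof}
Condition (P1) follows from \eqref{eq:fiber}, and (P3) from Theorem
\ref{thm:delzant}. Suppose $K_iK_j$ has infinite index in $G$. Then $f_i(K_j)$ is
a finitely generated normal subgroup of infinite index in $\Gamma_i$, so it is
trivial. By symmetry, $K_i=K_j$, that is, $i=j$. This proves (P2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fg}]
Clearly (1) implies (2). Suppose $f_i(N)$ has infinite index. This subgroup is
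non-trivial, as $\Gamma_i$ is not nilpotent, so it is not finitely generated.
It is therefore a free product of infinitely many non-trivial cyclic groups.
Its abelianization is a quotient of $H_1(N)$, and is not finitely generated.
Thus (2) implies (3).

If (3) holds, no non-zero character vanishes on both $N$ and some $K_i$.
Now (1) follows from (P3) and Proposition \ref{prop:nilbns}.
\end{proof}

\section{The homology of nilpotent covers}
\label{sect:homology}

In this section and the next, $G$ is any finitely generated group with a pencil
system $f_1,\dots,f_r$. We fix $c\ge2$, and set
\[
N=\gamma_cG,\quad Q=G/N,\quad B=H_1(N),\quad B_i=H_1(\gamma_c\Gamma_i),\quad
\bar B=\bigoplus_{i=1}^rB_i .
\]
Since $f_i(N)=\gamma_c\Gamma_i$, each $f_i$ induces a surjection of
$\Z Q$-modules $B\surj B_i$. The group $K_i$ acts trivially on $B_i$. Together,
these surjections define a map $\Phi\colon B\to\bar B$.

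\subsection{The maximal cover}
\begin{theorem}
\label{thm:core}
The kernel and the cokernel of $\Phi$ are finitely generated abelian groups.
\end{theorem}

\begin{proof}
Both $M=\ker\Phi$ and $C=\coker\Phi$ are finitely generated $\Z Q$-modules.
By Proposition \ref{prop:finite}, it suffices to prove that they are
$\chi$-finite, for each non-zero character $\chi$ of $Q$.

We start with $M$. If $\chi\in\Sigma^1(G)$, then $B$ is $\chi$-finite by Lemma
\ref{lem:sigma}, and so is its submodule $M$, by Lemma \ref{lem:cone}.

Otherwise, (P3) provides an index $i$ with $\chi(K_i)=0$. Let $Q_i\le Q$ be the
image of $K_i$. The group $K_i$ is finitely generated by (P1), and its quotient
$Q_i$ is finitely presented. Hence $N\cap K_i$ is the normal closure in $K_i$ of
a finite set. The kernel of $B\surj B_i$ is the image of $N\cap K_i$ in $B$, so
it is finitely generated over $\Z Q_i$. This kernel contains $M$, and $\Z Q_i$ is
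Noetherian. Therefore $M$ is finitely generated over $\Z Q_i$. As
$Q_i\subset Q_\chi$, the module $M$ is $\chi$-finite.

We turn to $C$, assuming as we may that $r\ge1$. By (P2), there is an index $j$
such that $\chi(K_i)\ne0$ for all $i\ne j$. For each such $i$, some element on
which $\chi$ is positive acts trivially on $B_i$. By Lemma
\ref{lem:cone}\eqref{c2}, the module $B_i$ is $\chi$-finite. Since $B\to B_j$ is
surjective, $C$ is a quotient of $\bigoplus_{i\ne j}B_i$. Thus $C$ is
$\chi$-finite.
\end{proof}

\subsection{Intermediate covers}
For an abelian group $L$, let $\rk L\in\{0,1,\dots,\infty\}$ be its minimal
number of generators. This number does not increase under passage to subgroups
or quotients, and it is subadditive in extensions. For a homomorphism $u$ of
abelian groups, put $\df(u)=\rk\ker u+\rk\coker u$. The kernel--cokernel sequence
of a composite shows that
\begin{equation}
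\label{eq:defect}
\df(vu)\le\df(u)+\df(v),\qquad\df(v)\le\df(u)+\df(vu).
\end{equation}

\begin{lemma}
\label{lem:rank}
If a group $P$ has a subnormal series with $h$ cyclic factors, then
$\rk H_j(P;L)\le(j+1)^h\rk L$, for every $\Z P$-module $L$.
\end{lemma}

\begin{proof}
Each homology group of a cyclic group is a subquotient of the coefficient module.
Now use the Hochschild--Serre spectral sequence and induction on $h$.
\end{proof}

\begin{theorem}
\label{thm:uniform}
There is a constant $d$ such that, for every subgroup $U$ with $N\le U\le G$,
the map $\Phi_U\colon H_1(U)\to\bigoplus_iH_1(f_i(U))$ satisfies
$\df(\Phi_U)\le d$.
\end{theorem}

\begin{proof}
Choose a subnormal series of $Q$ with $h$ cyclic factors. The group $P=U/N$ and
all its quotients inherit such a series. Writing $B_P$ for coinvariants, we have
a commuting square
\[
\begin{array}{ccc}
B_P&\xrightarrow{\ \ \alpha\ \ }&H_1(U)\\[2pt]
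{\scriptstyle\beta}\big\downarrow\phantom{\scriptstyle\beta}&&
\phantom{\scriptstyle\Phi_U}\big\downarrow{\scriptstyle\Phi_U}\\[4pt]
\bar B_P&\xrightarrow{\ \ \bar\alpha\ \ }&\bigoplus_iH_1(f_i(U)).
\end{array}
\]
The exact sequence $H_2(P)\to B_P\to H_1(U)\to H_1(P)\to0$ and Lemma
\ref{lem:rank} give $\df(\alpha)\le3^h+2^h$. The same argument, applied to
$\gamma_c\Gamma_i\le f_i(U)$, gives $\df(\bar\alpha)\le r(3^h+2^h)$.

Let $M$ and $C$ be the kernel and cokernel of $\Phi$. The cokernel of $\beta$ is
$C_P$, and its kernel is an extension of a quotient of $H_1(P;C)$ by a quotient
of $M_P$. Hence $\df(\beta)\le\rk M+(2^h+1)\rk C$, which is finite by Theorem
\ref{thm:core}. None of these bounds depends on $U$. By \eqref{eq:defect},
$\df(\Phi_U)\le\df(\alpha)+\df(\beta)+\df(\bar\alpha)$.
\end{proof}

In view of Proposition \ref{prop:system}, this proves Theorem \ref{thm:main}.
After tensoring $\Phi_U$ with a field, the kernel has dimension at most $2d$ and
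the cokernel has dimension at most $d$. This gives \eqref{eq:betti}.

\subsection{Local systems}
The following argument works for any pencil system, with $H^1(G;\rho)$ in place
of $H^1(X;\rho)$.

\begin{proof}[Proof of Theorem \ref{thm:local}]
By Theorem \ref{thm:core}, the kernel $M'$ and the cokernel $C'$ of
$\Phi\otimes\kk$ are finite-dimensional. For $i\ne j$, the nilpotent group
$G/NK_iK_j$ has finite abelianization by (P2), and so it is finite. We exclude
the trivial representation, the composition factors of $M'$ and $C'$, and the
irreducible representations of these finite groups. Let $\rho$ be any other
irreducible, finite-dimensional representation of $Q$. It factors through at
most one $f_i$.

By Theorem \ref{thm:robinson}, $H^*(Q;\rho)=0$. The inflation--restriction
sequence then gives $H^1(G;\rho)\cong\Hom_Q(B,\rho)$. Next,
$\Hom_Q(M',\rho)=0$ and $\Hom_Q(C',\rho)=0$. By Theorem \ref{thm:robinson} again,
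\[
\Ext^1_{\kk Q}(C',\rho)=H^1(Q;\Hom_\kk(C',\rho))=0 .
\]
It follows that $\Hom_Q(B,\rho)\cong\bigoplus_i\Hom_Q(B_i,\rho)$.

An equivariant map $B_i\to\rho$ takes values in the subrepresentation
$\rho^{K_i}$, which is zero unless $\rho$ factors through $f_i$. If $\rho$ does
factor, then $\Hom_Q(B_i,\rho)\cong H^1(\Gamma_i;\rho)$, by the first step
applied to $\Gamma_i$.
\end{proof}

\section{The Chen ranks formula}
\label{sect:chen}

We now pass from Theorem \ref{thm:core} to associated graded objects, and then
compute the contribution of each curve.

\subsection{Filtered comparison}
Put $A=B\otimes\Q$, $A_i=B_i\otimes\Q$, and $\bar A=\bigoplus_iA_i$. Let $I$ be
the augmentation ideal of $\Q Q$, and write $\gr_jA=I^jA/I^{j+1}A$. The $c$-th
term of the lower central series of $G/N'$ is $B$, and each later term is
obtained from the previous one by applying the integral augmentation ideal.
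Therefore, as in \cite{Massey},
\begin{equation}
\label{eq:massey}
\theta^c_{c+j}(G)=\dim\gr_jA,\qquad
\theta^c_{c+j}(\Gamma_i)=\dim\gr_jA_i\qquad(j\ge0).
\end{equation}

\begin{theorem}
\label{thm:graded}
The map $\gr_jA\to\gr_j\bar A$ induced by $\Phi$ is an isomorphism for $j\gg0$.
Consequently, $\theta^c_k(G)=\sum_{i=1}^r\theta^c_k(\Gamma_i)$ for $k\gg0$.
\end{theorem}

\begin{proof}
We first prove surjectivity for $j\ge r-1$, assuming $r\ge1$. Let
$V=I/I^2=H_1(G;\Q)$, and let $V_i\subset V$ be the span of the image of $K_i$.
The subspace $V_i$ annihilates $\gr A_i$, and (P2) says that $V_i+V_l=V$ for
$i\ne l$. Consider the subspace
\[
V_2V_3\cdots V_r\cdot\gr_{j-r+1}A\ \subset\ \gr_jA .
\]
Its image in $\gr_jA_l$ is zero for $l\ge2$. On $\gr A_1$, each of
$V_2,\dots,V_r$ acts through the same space of operators as $V$. Since
$\gr A\to\gr A_1$ is onto, the image of our subspace in $\gr_jA_1$ is
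$V^{r-1}\gr_{j-r+1}A_1=\gr_jA_1$. The same holds for the other summands, which
proves surjectivity.

For injectivity, let $M$ be the kernel and $A'$ the image of $A\to\bar A$.
By Theorem \ref{thm:core}, both $M$ and $\bar A/A'$ are finite-dimensional.
The chain $M\cap I^jA$ stabilizes, so $\gr_jA\to\gr_jA'$ is an isomorphism for
large $j$.

Now take $j\ge r-1$, and set $D=I^{j+1}\bar A/I^{j+1}A'$. This module is
finite-dimensional. Surjectivity in degree $j+1$ means that $ID=D$, that is,
$H_0(Q;D)=0$. By Theorem \ref{thm:robinson}, $H^0(Q;D)=0$. The kernel of
$\gr_jA'\to\gr_j\bar A$ is $(I^jA'\cap I^{j+1}\bar A)/I^{j+1}A'$. It is a
submodule of $D$ on which $Q$ acts trivially, and so it vanishes.
\end{proof}

\subsection{Curves}
Put $p(t)=1-mt$ if $\Gamma=F_m$, and $p(t)=1-2gt+t^2$ if $\Gamma=\Pi_g$. By the
theorems of Magnus, Witt, and Labute \cite{La70}, the LCS ranks of $\Gamma$ are
determined by the identity $\prod_{j\ge1}(1-t^j)^{\phi_j(\Gamma)}=p(t)$.

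\begin{prop}
\label{prop:curves}
If $\Gamma=F_m$ or $\Gamma=\Pi_g$, with $m,g\ge2$, then
\[
\sum_{k\ge c}\theta^c_k(\Gamma)\,t^k=
1-p(t)\prod_{j=1}^{c-1}(1-t^j)^{-\phi_j(\Gamma)}.
\]
\end{prop}

\begin{proof}
Let $\fg=\gr(\Gamma)\otimes\Q$. Since $\Gamma$ is $1$-formal, the Malcev Lie
algebra of $\Gamma/\gamma_l\Gamma$ is $\fg/\fg_{\ge l}$. Under the Malcev
correspondence, $\gamma_c\Gamma$ and its commutator subgroup go to $\fg_{\ge c}$
and its derived algebra. Comparing Hirsch lengths for all $l$, we see that the
series in question is the Hilbert series of
$\fg_{\ge c}/[\fg_{\ge c},\fg_{\ge c}]$; compare \cite{PS}.

We claim that $\fg_{\ge c}$ is a free Lie algebra. For $F_m$ this is the
Shirshov--Witt theorem. For $\Pi_g$, the algebra $\fg$ has generators $a_i,b_i$
and one relation, $\omega=\sum_i[a_i,b_i]$. By Lazard elimination, the ideal
generated by all generators other than $a_1$ is presented, as a Lie algebra, by
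the generators $\ad(a_1)^kx$, for $x\ne a_1$, and the relations
$\ad(a_1)^k\omega$, where $k\ge0$. These relations merely eliminate the
generators $\ad(a_1)^{k+1}b_1$. So this ideal is free, and hence so is its
subalgebra $\fg_{\ge c}$.

The enveloping algebra of $\fg_{\ge c}$ is thus a tensor algebra. The
Poincar\'e--Birkhoff--Witt theorem gives
$1-\sum_{k\ge c}\theta^c_k(\Gamma)t^k=\prod_{j\ge c}(1-t^j)^{\phi_j(\Gamma)}$,
which is the stated formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:chen}]
The kernel of $\Gamma_i\surj\pi_1(C_i)$ is normally generated by torsion
elements. In a finitely generated nilpotent group, the torsion elements form a
finite normal subgroup. Hence the quotients of $\Gamma_i$ and of $\pi_1(C_i)$ by
$[\gamma_c,\gamma_c]\gamma_l$ have the same Hirsch length, for every $l$.
Therefore $\theta^c_k(\Gamma_i)=\theta^c_k(\pi_1(C_i))$ for all $k$.

If $\chi(C_i)\ge0$, then $\pi_1(C_i)$ is abelian, and these ranks vanish for
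$k\ge2$. Otherwise $\pi_1(C_i)$ is $F_m$ or $\Pi_g$, with $m,g\ge2$. The claim
now follows from Proposition \ref{prop:system} and Theorem \ref{thm:graded}.
\end{proof}

\section{Braid-like groups and formality}
\label{sect:examples}

We conclude with some computations, and with an example showing that graded
formality cannot replace our hypotheses.

\subsection{Pure braid groups}
For $\Gamma=F_2$ and $c=3$, the series in Proposition \ref{prop:curves} is
$t^3(2-t)/\bigl((1-t)^2(1-t^2)\bigr)$. Thus
$\theta^3_k(F_2)=\lceil k^2/4\rceil-1$ for $k\ge3$.

\begin{example}
By \cite{KMM}, the characters of $P_n$ outside $\Sigma^1(P_n)$ are those which
factor through one of $\binom{n+1}{4}$ epimorphisms $f_i\colon P_n\surj F_2$.
These are induced by the pencils attached to the triples and the quadruples of
strands, and they form a pencil system. Hence
$\theta^c_k(P_n)=\binom{n+1}{4}\theta^c_k(F_2)$ for $k\gg0$. In particular,
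\[
\theta^3_k(P_n)=\binom{n+1}{4}\bigl(\lceil k^2/4\rceil-1\bigr)
\qquad\text{for }k\gg0.
\]
Subgroups of $F_2$ are free. So Theorem \ref{thm:uniform} shows that, as $U$
ranges over the finite-index subgroups containing $\gamma_cP_n$,
\[
b_1(U)=\sum_i[F_2:f_i(U)]+O(1),
\]
and the torsion subgroup of $H_1(U;\Z)$ needs only boundedly many generators.
\end{example}

\begin{example}
Let $P_{1,n}$ be the fundamental group of the space of $n$ distinct ordered
points on an elliptic curve $E$. For $n\ge3$ this group is not $1$-formal; see
\cite{DPS}. By \cite{BMPP}, the pencils whose base has negative Euler
characteristic are the maps $z_i-z_j$ onto $E\setminus\{0\}$. Hence
$\theta^c_k(P_{1,n})=\binom n2\theta^c_k(F_2)$ for $k\gg0$. The case $c=2$ is
studied in \cite{Su26} by means of algebraic models.
\end{example}

\subsection{Pure welded braid groups}
The group $wP_n$ of basis-conjugating automorphisms of $F_n$ is a quotient of the
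pure virtual braid group $vP_n$. Forgetting strands gives $\binom n2$
epimorphisms onto $wP_2\cong F_2$. It also gives $\binom n3$ epimorphisms onto
the quotient of $wP_3$ by its inner automorphisms, which is isomorphic to $F_3$.

These maps form a pencil system. Condition (P1) holds because the kernel of each
forgetful map $wP_m\surj wP_{m-1}$ is finitely generated \cite{CPVW}. Conditions
(P2) and (P3) follow from Orlandi-Korner's theorem \cite{OK}: the corresponding
spheres of characters are pairwise disjoint, and their union is the complement of
the BNS invariant. Theorems \ref{thm:uniform} and \ref{thm:graded} therefore
apply.

\begin{corollary}
For every $c\ge2$ and $k\gg0$,
\[
\theta^c_k(wP_n)=\binom n2\theta^c_k(F_2)+\binom n3\theta^c_k(F_3).
\]
\end{corollary}

For $c=2$ this recovers a result of Cohen and Schenck \cite{CS}.

\subsection{Graded formality}
A group is graded-formal if its associated graded Lie algebra over $\C$ is
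quadratic. Question 8.8 of \cite{SW} asks whether such a group always has the
same Chen ranks as that Lie algebra. This can fail, and the two sequences can
even have different growth rates.

\begin{prop}
Let $G$ be the group with generators $x_1,x_2,x_3,x_4,y$ and relators
\[
[x_1,x_2],\quad[x_2,x_3],\quad[x_3,x_4],\quad[x_4,x_1]\,[y,[y,x_1]] .
\]
Then $G$ is graded-formal, $\theta_k(\gr(G))\ge\binom{k+3}{4}-1$ for $k\ge2$, and
$\theta_k(G)=O(k^3)$.
\end{prop}

\begin{proof}
The initial forms of the relators define the graded Lie algebra of
$(F_2\times F_2)*\Z$. Its enveloping algebra has Hilbert series
$(1-5t+4t^2)^{-1}$. By Anick's criterion \cite{An}, the presentation is mild, and
so this Lie algebra is $\gr(G)$, by \cite{La85}. Thus $G$ is graded-formal.
Furthermore, $\gr(G)$ surjects onto the graded Lie algebra of $\Z^4*\Z$, whose
$k$-th Chen rank is $\binom{k+3}{4}-1$; see \cite[\S9.2]{SW}.

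Now consider the $4\times5$ Alexander matrix of $G$, with entries in
$\C[t_1^{\pm1},\dots,t_4^{\pm1},s^{\pm1}]$. Its first three rows are linearly
independent, and vanish in the column of $y$. The last row has the entry
$(s-1)(1-t_1)$ in that column. So the matrix has rank $4$, and the module
$G'/G''\otimes\C$ is annihilated by a non-zero Laurent polynomial. The initial
form of this polynomial at $1$ annihilates the associated graded module. The
latter therefore has Krull dimension at most $4$, and \eqref{eq:massey} gives
$\theta_k(G)=O(k^3)$.
\end{proof}

\subsection{Discussion}
Our proofs give no explicit value for the constant $d$, or for the threshold in
Theorem \ref{thm:chen}. They also do not compute the Chen ranks of the pure
virtual braid groups, for which \eqref{eq:crf} is known to fail when $n=3$
\cite{SW}. On the other hand, Lemma \ref{lem:cone} and the finite generation of
the fibers are available for all polycyclic quotients. This suggests the
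following question.

\begin{question}
Let $N$ be a normal subgroup of $\pi_1(X)$ with polycyclic quotient. Is $H_1(N)$
determined, up to finitely generated groups, by the pencils on a finite cover
of $X$?
\end{question}

\end{document}
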